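\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ov}{{\sf Ov}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Sharp Statistical and Computational Thresholds for\\ Aligning Collections of Matrices up to Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a collection of matrices and a noisy copy written in unknown orthonormal bases, one would like to recover the change of bases. Special cases include simultaneous unitary similarity and the two-sided Procrustes problem. We determine the noise threshold of these problems for real and complex Gaussian matrices. For $L$ self-adjoint matrices with correlation $\rho$, no estimator has nonvanishing overlap with the hidden rotation when $L\rho^2<1$. When $L\rho^2>1$, a spectral estimator computed with $O(L\log n)$ matrix multiplications has squared overlap tending to $1-1/(L\rho^2)$. We also find the minimax rate above the threshold. More generally, we allow any pattern of matrices between finitely many spaces, with unequal correlations and a number of matrices that may grow with the dimension. Both estimation and testing become possible as the largest eigenvalue of a matrix of squared correlations crosses one, and neither has a statistical-computational gap.
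\end{abstract}

\tableofcontents

\section{Introduction}
A collection of matrices is often meaningful only up to a common change of basis, and two collections must be aligned before they can be compared. This task appears in psychometrics as the two-sided Procrustes problem \citep{schonemann}, in shape analysis as the estimation of functional maps \citep{ovsjanikov}, in network analysis as the orthogonal relaxation of graph matching \citep{umeyama}, and in complexity theory as orthogonal tensor isomorphism \citep{chizewer}.

Without noise, generic collections can be aligned by matching eigenvectors. In high dimension this fails at any fixed noise level, since individual eigenvectors are then unstable. We ask how much noise can be tolerated by an arbitrary estimator, and how much by an efficient one. To our knowledge both questions were open, even for a pair of symmetric Gaussian matrices.

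The basic example is the following. One observes independent $n\times n$ GOE or GUE matrices $A_1,\dots,A_L$ together with
\begin{align}
B_l=U\Big(\rho A_l+\sqrt{1-\rho^2}\,Z_l\Big)U^*,\qquad l=1,\dots,L, \label{basic}
\end{align}
where $Z$ is an independent copy of $A$, and $U$ is an unknown orthogonal or unitary matrix. The parameter has order $n^2$ degrees of freedom, and none of the matrices has low rank.

Our general model has $k$ spaces $\F^{n_1},\dots,\F^{n_k}$, where $\F=\mathbb R$ or $\mathbb C$. Let $E$ be a finite set of \emph{arrows}, each with a source $s(e)\in[k]$ and a target $t(e)\in[k]$. Let $e\mapsto\bar e$ be an involution of $E$ with $s(\bar e)=t(e)$; fixed points are allowed. The data space is
\[
\mathcal X=\big\{(A_e)_{e\in E}:\ A_e\in\F^{n_{t(e)}\times n_{s(e)}},\ A_{\bar e}=A_e^*\big\}.
\]
Its standard Gaussian law has density proportional to $\exp(-\frac\beta4\sum_e\|A_e\|_F^2)$, with $\beta=1$ over $\mathbb R$ and $\beta=2$ over $\mathbb C$. Thus $A_e$ has i.i.d.\ standard entries if $e\ne\bar e$, and is a GOE or GUE matrix if $e=\bar e$. Given correlations $\rho_e=\rho_{\bar e}\in[0,1]$ and independent standard Gaussian $A,Z\in\mathcal X$, we observe $A$ and
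\begin{align}
B_e=U_{t(e)}\Big(\rho_eA_e+\sqrt{1-\rho_e^2}\,Z_e\Big)U_{s(e)}^*,\qquad e\in E. \label{model}
\end{align}
Here $U=(U_1,\dots,U_k)$ lies in $\mathcal G=\prod_v{\sf O}(n_v)$ or $\prod_v{\sf U}(n_v)$, according to $\F$. Write $\PP_U$ for the law of $(A,B)$, $\PP$ for its mixture over Haar distributed $U$, and $\QQ$ for the law of two independent standard Gaussian collections.

The parameter is identifiable at best up to a sign or phase. We therefore assess an estimate $X$ of $U_v$ by the squared overlap
\[
\Ov(X,U_v)=\frac{|\Tr(X^*U_v)|^2}{n_v\|X\|_F^2}\in[0,1],
\]
taken to be zero if $X=0$.

\subsection{Main Contributions}
The difficulty of the problem is governed by one number. Define the symmetric $k\times k$ matrix $R$ and the signal strength $\lambda$ by
\[
R_{uv}=\sum_{e:\,t(e)=u,\ s(e)=v}\rho_e^2,\qquad \lambda=\text{the largest eigenvalue of }R.
\]

\begin{theorem}[Informal Summary]\label{thm:informal}
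Suppose that $R$ is fixed and irreducible, and that the dimensions grow proportionally.
\begin{itemize}
\item (Weak Signal) If $\lambda<1$, every estimator has vanishing overlap with every $U_v$, and no test distinguishes $\PP$ from $\QQ$ with vanishing error.
\item (Strong Signal) If $\lambda>1$, a polynomial-time spectral estimator has an explicit positive limiting overlap with every $U_v$, and the associated eigenvalue gives a consistent test.
\item (Optimal Rate) In the model \eqref{basic} with $L\rho^2>1$, the minimax value of $1-\Ov$ has order $(1-\rho^2)/(L\rho^2)$.
\end{itemize}
\end{theorem}

With a common correlation $\rho$, the theorem gives the following thresholds. They do not depend on the field or on the aspect ratios.
\begin{center}
\begin{tabular}{lll}
\hline
Data & Transformation & Critical $\rho^2$\\
\hline
$L$ self-adjoint matrices & $A_l\mapsto UA_lU^*$ & $1/L$\\
One square matrix with i.i.d.\ entries & $A\mapsto UAU^*$ & $1/2$\\
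$L$ rectangular matrices & $A_l\mapsto U_1A_lU_2^*$ & $1/L$\\
A chain of $L$ rectangular matrices & $A_l\mapsto U_{l+1}A_lU_l^*$ & $1/\big(2\cos\frac{\pi}{L+2}\big)$\\
\hline
\end{tabular}
\end{center}

The main difficulty is the upper bound. Our estimator is an eigenvector of an operator with order $n^4$ entries, built from as few as order $n^2$ random variables. We prove a spectral gap for it by an explicit sum-of-squares identity, whose error is uniform in the number of matrices.

\subsection{Paper Organization}
Section \ref{sec:method} defines the estimator. Sections \ref{sec:estimation} and \ref{sec:testing} state our results on estimation and testing. Section \ref{sec:related} compares them with earlier work, and Section \ref{sec:discussion} lists what remains open. All proofs are in the appendices.

\subsection{Notation}
The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The space $\mathcal H=\bigoplus_v\F^{n_v\times n_v}$ carries the inner product $\ip XY=\sum_v\Tr(X_v^*Y_v)$, with norm $\|\cdot\|_F$. For $J\in\mathcal H$, the operator $X\mapsto\ip JXJ$ is denoted by $P_J$. For random matrices or tuples we set $\ip XY_2=\E\ip XY$ and $\|X\|_2^2=\E\|X\|_F^2$. The eigenvalues of a self-adjoint operator are $\mu_1\le\mu_2\le\cdots$.

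Asymptotic statements refer to $n\to\infty$ under the assumption
\begin{align}
R\text{ is irreducible and does not depend on }n,\qquad n_v/n\to\alpha_v\in(0,\infty). \label{assumption}
\end{align}
The set $E$ and the individual $\rho_e$ may depend on $n$ in any way. Positive constants $c,C$ depend only on $R$ and $\alpha$, and may change between lines. We let $h$ be the unit Perron vector of $R$, so that $Rh=\lambda h$ and $h_v>0$.

\section{A Spectral Estimator with a Sum of Squares Correction}\label{sec:method}
Suppose $\lambda>1$, and put $\theta_e=\rho_e/\lambda\le1/\lambda$. Define a self-adjoint operator $H$ on $\mathcal H$ by
\begin{align}
n(HX)_v=\Big(n_v-\sum_{s(e)=v}\theta_e^2n_{t(e)}\Big)X_v
+\sum_{s(e)=v}\frac{\theta_e^2\big(B_e^*B_eX_v+X_vA_e^*A_e\big)-\theta_e(1+\theta_e^2)B_e^*X_{t(e)}A_e}{1-\theta_e^2}. \label{H}
\end{align}
The terms $B_e^*X_{t(e)}A_e$ carry the signal. The sums of squares $B_e^*B_e$ and $A_e^*A_e$ penalize directions in which the data happen to be large. Our estimator $\widehat X$ is a unit eigenvector for $\mu_1(H)$, and Algorithm \ref{alg} computes it.

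\begin{algorithm}[ht]
\caption{Spectral Alignment}\label{alg}
\textbf{Input:} $A$, $B$, the correlations $\rho_e$, a shift $M_0$, and a number of iterations $N$.
\begin{enumerate}
\item Draw a standard Gaussian $X\in\mathcal H$.
\item Repeat $N$ times: replace $X$ by $M_0X-HX$ using \eqref{H}, and normalize so that $\|X\|_F=1$.
\end{enumerate}
\textbf{Output:} $(X_1,\dots,X_k)$.
\end{algorithm}

\subsection{Choice of the Weights}
The following explanation is heuristic and is not used in the proofs. In the model \eqref{basic}, each of the $L^j$ words of length $j$ in $A_1,\dots,A_L$, after orthogonalization, has correlation $\rho^j$ with its counterpart in $B$, up to the rotation. The total squared signal $\sum_j(L\rho^2)^j$ grows geometrically when $L\rho^2>1$, so we want an operator that sums over all words.

Let $T_j$ be the orthonormal polynomials of the semicircle law. The kernel $k_\theta(x,y)=\sum_j\theta^jT_j(x)T_j(y)$ of the free Ornstein--Uhlenbeck semigroup \citep{bks} has the quadratic reciprocal
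\[
\frac1{k_\theta(x,y)}=1-\theta^2+\frac{\theta^2(x^2+y^2)-\theta(1+\theta^2)xy}{1-\theta^2}.
\]
Let $x_l$ be right multiplication by $A_l/\sqrt n$, and $y_l$ left multiplication by $B_l/\sqrt n$. Then $H=1+\sum_l(k_\theta(x_l,y_l)^{-1}-1)$, and its formal inverse is the desired sum over words. In this sense $H$ is an analogue of the Bethe Hessian of \citet{saade}.

\section{Estimation Upper and Lower Bounds}\label{sec:estimation}
Our first result describes the bottom of the spectrum of $H$. For $\lambda>1$ define
\[
w_v=h_v^2/\alpha_v,\qquad W=(I-R/\lambda^2)^{-1}w,\qquad \omega_v=w_v/W_v>0 .
\]

\begin{theorem}[Spectral Upper Bound]\label{thm:upper}
Assume \eqref{assumption} and $\lambda>1$. There is a constant $\gamma>0$ such that, under $\PP_U$ and uniformly in $U$, we have $\mu_2(H)\ge\gamma$ with probability at least $1-e^{-cn}$ for large $n$, and
\[
\mu_1(H)\xrightarrow{p}0,\qquad \Ov(\widehat X_v,U_v)\xrightarrow{p}\omega_v\quad\text{for every }v.
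\]
The output of Algorithm \ref{alg} has the same limiting overlaps for a suitable constant $M_0$ and $N=\lceil C\log n\rceil$.
\end{theorem}
\begin{proof} See Appendix \ref{app:upper}. \end{proof}

The algorithm uses $O(|E|\log n)$ matrix multiplications. For $k=1$ the limit is $\omega_1=1-1/\lambda$. For the two-sided problem, where $\lambda=L\rho^2$, it is
\[
\omega_1=\frac{1-\lambda^{-2}}{1+\alpha_1/(\lambda\alpha_2)}.
\]
The value $1-1/\lambda$ is familiar from rank-one spiked matrices \citep{bgn}. Here it is exact even for $L=2$, where $H$ is far from a spiked Wigner matrix.

\begin{remark}[Rounding]
The estimate can be turned into an orthogonal or unitary matrix. Rescale so that $\|\widehat X_v\|_F^2=n_v$, and take a singular value decomposition $\sum_i\varsigma_ia_ib_i^*$. Let $\widehat U_v=\sum_i\eps_ia_ib_i^*$, with independent signs of mean $\min(1,2\sqrt{\omega_v}\varsigma_i)$. Since $(x-1)_+\le x^2/4$, the conditional mean of $\Tr(U_v^*\widehat U_v)$ has modulus at least $(2\omega_v-\omega_v-o_p(1))n_v$. Its conditional variance is at most $n_v$. Hence $\Ov(\widehat U_v,U_v)\ge\omega_v^2-o_p(1)$.
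\end{remark}

\begin{remark}[Outline of the Proof]
We test $H$ against matrices $X$ whose entries are polynomials in the data. Multiplication by a Gaussian matrix splits into a part that raises the Hermite degree and a part that lowers it. In these terms $\E\ip X{HX}$ is a sum of nonnegative quantities, up to an error of order $(\deg X+1)\|X\|_2^2/n$. After a rank-one correction the sum is bounded below by a constant times $\|X\|_2^2$. Since the degree may be proportional to $n$, this gives a spectral gap with exponentially high probability. Setting the squares in the identity to zero then identifies the eigenvector.
\end{remark}

\subsection{Statistical Lower Bounds}
The condition $\lambda>1$ cannot be relaxed by any amount of computation. The next bound is nonasymptotic and does not require \eqref{assumption}. For $\lambda<1$ set
\[
\mathcal Z=\exp\big(k\lambda/(1-\lambda)^2\big).
\]

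\begin{theorem}[Impossibility Below the Threshold]\label{thm:lower}
If $\lambda<1$, then for every $v$ and every estimator $X=X(A,B)$,
\[
\E_\PP\,\Ov(X,U_v)\le\frac1{n_v}\sqrt{\frac{\mathcal Z}{1-\lambda}}.
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:lower}. \end{proof}

Above the threshold we can determine the optimal error in the basic model up to absolute constants.

\begin{theorem}[Minimax Rate]\label{thm:rate}
In the model \eqref{basic}, fix $L\ge2$ and $\rho\in(L^{-1/2},1)$, and let $\mathcal R_n=\inf_X\sup_U\E_{\PP_U}[1-\Ov(X,U)]$. There are absolute constants $c,C>0$ such that
\[
c\,\frac{1-\rho^2}{L\rho^2}\le\liminf_n\mathcal R_n\le\limsup_n\mathcal R_n\le C\,\frac{1-\rho^2}{L\rho^2}.
\]
\end{theorem}
\begin{proof} See Appendix \ref{app:rate}. \end{proof}

The rate is attained by $\widehat X$ when $\rho$ is bounded away from one, and by the bottom eigenvector of the least squares form $\sum_l\|B_lX-XA_l\|_F^2$ when $\rho$ is close to one.

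\section{Testing for Correlation}\label{sec:testing}
We next ask whether one can tell that the two collections are related at all. The threshold is the same.

\begin{theorem}[Detection Threshold]\label{thm:test}
If $\lambda<1$, then $1+\chi^2(\PP\|\QQ)\le\mathcal Z$, and the two error probabilities of any test of $\QQ$ against $\PP$ sum to at least $1/(2\mathcal Z)$. If $\lambda>1$ and \eqref{assumption} holds, the test that rejects $\QQ$ when $\mu_1(H)\le\gamma/2$ has both error probabilities tending to zero, uniformly in $U$.
\end{theorem}
\begin{proof} See Appendix \ref{app:lower} for $\lambda<1$ and Appendix \ref{app:upper} for $\lambda>1$. \end{proof}

Theorems \ref{thm:upper}--\ref{thm:test} together give Theorem \ref{thm:informal}.

\section{Related Work}\label{sec:related}
Exact simultaneous unitary similarity can be decided by comparing traces of words; see \citet{ghs} and the references there. The closest work on noisy problems that we know is that of \citet{chizewer}, who give average-case algorithms for approximate orthogonal and unitary isomorphism of three-way tensors. Their setting is broader than ours in that the second tensor is arbitrary and all three modes are rotated. Their method uses higher-order singular vectors and eigenvalue repulsion. The eigenvalue spacings involved are polynomially small, so this route does not reach noise comparable to the signal. \citet{pumir} study high noise in the one-sided Procrustes problem, where the aim is to estimate a point cloud from many copies. We are not aware of an earlier sharp threshold, proved or conjectured, for \eqref{model}.

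Much more is known when $U$ is a permutation. For a single Wigner matrix, the spectral method of \citet{fan} tolerates noise of order $1/\log n$, and \citet{dingli} handle any constant correlation in polynomial time, with an exponent that depends on the correlation. For sparse graphs, tree counting leads to Otter's threshold \citep{mao,gms}. All of these methods use the coordinate basis, which carries no information in our model. Our second moment calculation is close in spirit to that of \citet{gms}, with closed walks in place of trees. The count of trace invariants behind it is the one that locates the Hagedorn transition in gauge theory \citep{sundborg,aharony}.

For $\rho=1$, operators of the form $X\mapsto\sum_lA_lXA_l^*$ are studied as quantum expanders \citep{hastings,pisier}. Spectral gaps of that kind give stability under sufficiently small noise, but not a threshold. For independent GUE tuples, \citet{bc} prove strong convergence of tensor products. Our operator involves correlated tuples, whose length may also grow.

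The use of raising and lowering operators is not new. \citet{bknpw} derive matrix concentration inequalities from equivalent operators on Fock spaces, and Lemma \ref{lem:transfer} follows the same principle. The fact that matrices of creation operators approximately satisfy the Cuntz relations appears in \citet{halpern} and, for $q$-deformed entries, in \citet{shlyakhtenko}. Lemma \ref{lem:ladder} is a quantitative form of it. The new ingredients are the operator \eqref{H} and the identity in Lemma \ref{lem:identity}.

\section{Discussion}\label{sec:discussion}
We have shown that alignment up to rotation has a single threshold, shared by estimation and testing and attained by a spectral method. Several questions remain.
\begin{itemize}
\item \textbf{The critical point.} Our results do not cover $\lambda=1$.
\item \textbf{The optimal overlap.} We do not claim that $\omega_v$ is Bayes optimal. The estimator ignores the constraint $U_v^*U_v=I$, and the exact limiting risk above the threshold is unknown.
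\item \textbf{Other noise models.} Both bounds use Gaussianity, and the estimator uses the values $\rho_e$. It would be useful to remove these requirements.
\end{itemize}

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}
The substitution $X_v\mapsto U_vX_v$ reduces the analysis of $H$ to the case $U=I$. We treat $\PP_I$ and $\QQ$ together by writing $B_e=\tau_eA_e+\sqrt{1-\tau_e^2}Z_e$, with $\tau=\rho$ or $\tau=0$. Accordingly, let $\Gamma=R/\lambda$ or $\Gamma=0$. Let $\iota=1$ over $\mathbb R$ and $\iota=0$ over $\mathbb C$. Then
\begin{align}
\E\big[(A_e)_{ij}\overline{(A_f)_{i'j'}}\big]=\delta_{ef}\delta_{ii'}\delta_{jj'}+\iota\,\delta_{e\bar f}\delta_{ij'}\delta_{ji'}. \label{cov}
\end{align}
The same holds for $B$, and the covariance between $A$ and $B$ is $\tau_e$ times \eqref{cov}. We often use that $\sum_e\theta_e^2\le k$ and $\sum_e\theta_e\rho_e\le k$.

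All entries are linear forms in a real standard Gaussian vector $g$, and \emph{degree} means degree as a polynomial in $g$. For a linear form $\xi=\sum_ic_ig_i$, define operators on polynomials by $\xi^-=\sum_ic_i\partial_i$ and $\xi^+=\xi-\xi^-$. The following facts are standard \citep{janson}. The operator $\xi^\pm$ maps the $j$th Wiener chaos into the $(j\pm1)$th. The adjoint of $\xi^+$ in $L^2$ is $\bar\xi^-$. Moreover $[\xi^+,\eta^+]=0$ and $[\xi^-,\eta^+]=\E[\xi\eta]$. Finally, a polynomial $\phi$ of degree at most $D$ satisfies $\E|\nabla\phi|^2\le D\,\E|\phi|^2$ and $\E|\phi|^4\le9^D(\E|\phi|^2)^2$.

For a matrix $F$ of polynomials with $n_{s(e)}$ rows, respectively $n_{s(e)}$ columns, put
\[
(\ell_eF)_{im}=\sum_j\big((B_e)_{ij}\big)^+F_{jm},\qquad (r_eF)_{mi}=\sum_j\big(\overline{(A_e)_{ij}}\big)^+F_{mj}.
\]
With adjoints taken in $\ip\cdot\cdot_2$, and whenever the sizes match,
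\begin{align}
B_eF=\ell_eF+\ell_{\bar e}^*F,\qquad FA_e=r_{\bar e}F+r_e^*F,\qquad \ell_er_f=r_f\ell_e. \label{split}
\end{align}

\begin{lemma}\label{lem:ladder}
Let all matrices below have degree at most $D\le n$, and fix $v$.
\begin{enumerate}
\item[(a)] On families $(F_e)_{t(e)=v}$ with a common number of columns, the block operator $(\ell_e^*\ell_f-n_v\delta_{ef})_{e,f}$ has norm at most $2D+1$. In particular,
\[
\Big|\,\big\|\textstyle\sum_e\ell_eF_e\big\|_2^2-n_v\sum_e\|F_e\|_2^2\Big|\le(2D+1)\sum_e\|F_e\|_2^2 .
\]
\item[(b)] If $F$ is $n_v\times n_v$, then $\sum_{t(e)=v}\|\ell_e^*F\|_2^2\le n_v\|F\|_2^2-\E|\Tr F|^2+C(D+1)\|F\|_2^2$.
\item[(c)] If $F$ is $n_{t(e)}\times n_{t(e)}$, then $\ell_e^*r_{\bar e}F-r_{\bar e}\ell_e^*F=\tau_e\big(\Tr(F)I+\iota\,\delta_{e\bar e}F^\top\big)$.
\end{enumerate}
Parts (a) and (b) also hold for $r$ in place of $\ell$, with rows and columns exchanged.
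\end{lemma}
\begin{proof} See Section \ref{pf:ladder}. \end{proof}

For an $\mathcal H$-valued polynomial $X$, define
\begin{gather*}
p_e=\ell_eX_{s(e)},\qquad q_e=\ell_{\bar e}^*X_{s(e)},\qquad p_e'=r_{\bar e}X_{t(e)},\qquad q_e'=r_e^*X_{t(e)},\\
a_e=q_e-\theta_ep_e',\qquad b_e=q_e'-\theta_ep_e,\qquad z_v=\Tr X_v,\\
d_v=n_v\|X_v\|_2^2-\sum_{s(e)=v}\|q_e\|_2^2,\qquad d_v'=n_v\|X_v\|_2^2-\sum_{t(e)=v}\|q_e'\|_2^2,\\
\Psi_e=\tfrac12\|a_e-\theta_eb_e\|_2^2+\tfrac12\|b_e-\theta_ea_e\|_2^2 .
\end{gather*}
The next lemma is the central identity.

\begin{lemma}\label{lem:identity}
If $X$ has degree at most $D\le n$, then
\[
n\ip X{HX}_2=\sum_e\frac{\Psi_e}{1-\theta_e^2}+\frac12\sum_v(d_v+d_v')-\E[z^*\Gamma z]+O\big((D+1)\|X\|_2^2\big).
\]
\end{lemma}
\begin{proof} See Section \ref{pf:identity}. \end{proof}

Let $J=(h_vI/\sqrt n)_v\in\mathcal H$. Put $K=H+P_J$ under $\PP_I$, and $K=H$ under $\QQ$.

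\begin{lemma}\label{lem:gap}
There are constants $c_0,\gamma,M>0$ such that, for large $n$ and all $X$ of degree at most $D\le c_0n$,
\[
2\gamma\|X\|_2^2\le\ip X{KX}_2\le M\|X\|_2^2,\qquad \ip X{HX}_2\ge-\frac{C(D+1)}n\|X\|_2^2 .
\]
\end{lemma}
\begin{proof} See Section \ref{pf:gap}. \end{proof}

The following lemma converts such bounds into bounds on the spectrum.

\begin{lemma}\label{lem:transfer}
Let $K$ be any random self-adjoint operator on $\mathcal H$ whose entries have degree at most two. Suppose $2\gamma\|X\|_2^2\le\ip X{KX}_2\le M\|X\|_2^2$ for all $X$ of degree at most $c_0n$. Then for large $n$ its spectrum lies in $[\gamma,2M]$ with probability at least $1-e^{-cn}$, where $c$ depends on $c_0,\gamma,M$.
\end{lemma}
\begin{proof} See Section \ref{pf:transfer}. \end{proof}

Finally, we need an approximate null vector. Let $W^{(m)}=\sum_{j=0}^m(R/\lambda^2)^jw$, which tends to $W$ as $m\to\infty$.

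\begin{lemma}\label{lem:null}
Under $\PP_I$, for each fixed $m\ge1$ there is an $\mathcal H$-valued polynomial $G$ of degree at most $2m$ such that, as $n\to\infty$,
\[
\|G_v\|_2^2\to W_v^{(m)},\qquad \Tr G_v/\sqrt n\to h_v\ \text{in }L^2,\qquad \limsup_n\|HG\|_2^2\le C\lambda^{-m}.
\]
The constant $C$ does not depend on $m$.
\end{lemma}
\begin{proof} See Section \ref{pf:null}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}, and of Theorem \ref{thm:test} for $\lambda>1$]
\textbf{Step 1: Eigenvalues.} By Lemmas \ref{lem:gap} and \ref{lem:transfer}, $\gamma\preceq K\preceq2M$ with probability at least $1-e^{-cn}$. Under $\QQ$ this gives $\mu_1(H)\ge\gamma$. Under $\PP_I$ it gives $H\preceq2M$ and, as $P_J$ has rank one, $\mu_2(H)\ge\gamma$.

From now on we work under $\PP_I$, with $G$ as in Lemma \ref{lem:null}. With probability tending to one, $\|G\|_F\ge|\Tr G_1|/\sqrt{n_1}\ge c$. Some eigenvalue of $H$ has modulus at most $\|HG\|_F/\|G\|_F$. For $0<\eta<\gamma$, Markov's inequality therefore gives
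\[
\limsup_n\PP_I(|\mu_1(H)|>\eta)\le C\lambda^{-m}/\eta^2 .
\]
Since $m$ is arbitrary, $\mu_1(H)\to0$ in probability. This also proves that the test in Theorem \ref{thm:test} is consistent.

\textbf{Step 2: Concentration of the eigenvector.} Let $\Omega$ be the set of $g$ for which
\[
\mu_1(H)\le\gamma/2,\qquad \mu_2(H)\ge\gamma,\qquad \sum_e\theta_e^2(\|A_e\|^2+\|B_e\|^2)\le C_1n .
\]
The square root of the last sum is a $C$-Lipschitz function of $g$ with second moment at most $Cn$. By Gaussian concentration and Step 1, $\PP_I(\Omega)\to1$ if $C_1$ is large enough. For $g,g'\in\Omega$, formula \eqref{H} and the Cauchy--Schwarz inequality give
\[
n\|H-H'\|\le C\sum_e\theta_e\big(\|A_e\|+\|B_e\|+\|A_e'\|+\|B_e'\|\big)\big(\|A_e-A_e'\|+\|B_e-B_e'\|\big)\le C\sqrt n\,|g-g'| .
\]
By the Davis--Kahan theorem, the sine of the angle between $\widehat X(g)$ and $\widehat X(g')$ is at most $C|g-g'|/\sqrt n$.

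Put $\sigma_v=\|\widehat X_v\|_F$ and $\nu_v=|\Tr\widehat X_v|/\sqrt n$. Their squares are bounded quadratic forms in $\widehat X$, and so are $C/\sqrt n$-Lipschitz on $\Omega$. Extend the squares to Lipschitz functions of all $g$ and apply Gaussian concentration. It follows that every subsequence has a further subsequence along which $\sigma_v$ and $\nu_v$ converge in probability to constants $\bar\sigma_v$ and $\bar\nu_v$.

\textbf{Step 3: Identifying the limits.} On $\Omega$ write $G=\psi\widehat X+G^\perp$ with $G^\perp\perp\widehat X$, so that $\|G^\perp\|_F\le\|HG\|_F/\gamma$. The numbers $\|G\|_F$, $\|G_v\|_F$ and $|\Tr G_v|/\sqrt n$ differ from $|\psi|$, $|\psi|\sigma_v$ and $|\psi|\nu_v$ by at most $C\|HG\|_F$. Thus on $\Omega$,
\[
\Big|\sigma_v\|G\|_F-\|G_v\|_F\Big|+\Big|\nu_v\|G\|_F-|\Tr G_v|/\sqrt n\Big|\le C\|HG\|_F .
\]
For fixed $m$, hypercontractivity bounds $\E\|G\|_F^4$ uniformly in $n$. We may therefore take $L^2(\Omega)$ norms and pass to the limit along the subsequence. With $S_m=\sum_uW_u^{(m)}$, this yields
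\[
\Big|\bar\sigma_v\sqrt{S_m}-\sqrt{W_v^{(m)}}\Big|+\Big|\bar\nu_v\sqrt{S_m}-h_v\Big|\le C\lambda^{-m/2}.
\]
Letting $m\to\infty$ gives $\bar\sigma_v^2=W_v/\sum_uW_u>0$ and $\bar\nu_v^2=h_v^2/\sum_uW_u$. These values do not depend on the subsequence. Hence
\[
\Ov(\widehat X_v,I)=\frac{n\nu_v^2}{n_v\sigma_v^2}\xrightarrow{p}\frac{h_v^2}{\alpha_vW_v}=\omega_v .
\]

\textbf{Step 4: Computation.} Take $M_0=2M$. With probability tending to one, $M_0-H$ is positive semidefinite, its top eigenvalue is at least $M_0-\gamma/2$, and its other eigenvalues are at most $M_0-\gamma$. With probability tending to one, the normalized Gaussian start has a component of modulus at least $n^{-2}$ along $\widehat X$. After $C\log n$ iterations the angle to $\widehat X$ is therefore $o(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ladder}}\label{pf:ladder}
\begin{proof}
Write $\xi_{eij}=(B_e)_{ij}$. By \eqref{cov}, the covariance matrix of these variables has norm at most two. Every scalar polynomial $\phi$ of degree at most $D$ thus satisfies
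\begin{align}
\sum_{e,i,j}\|\bar\xi_{eij}^-\phi\|_2^2\le2\,\E|\nabla\phi|^2\le2D\|\phi\|_2^2 . \label{number}
\end{align}

(a) The operators act on each column separately, so we may take each $F_e$ to be a vector $(F_{e,j})_j$. The commutation relation and \eqref{cov} give
\[
(\ell_e^*\ell_f)_{jj'}=\sum_i\bar\xi_{eij}^-\xi_{fij'}^+=(n_v\delta_{ef}+\iota\,\delta_{e\bar f})\delta_{jj'}+\sum_i\xi_{fij'}^+\bar\xi_{eij}^- .
\]
The term containing $\iota$ contributes at most $\sum_e\|F_e\|_2^2$ in modulus to the quadratic form. The last term contributes
\[
\sum_i\sum_{e,j}\sum_{f,j'}\ip{\bar\xi_{fij'}^-F_{e,j}}{\bar\xi_{eij}^-F_{f,j'}}_2 .
\]
By the Cauchy--Schwarz inequality and \eqref{number}, its modulus is at most
\[
\sum_{e,j}\sum_{f,i,j'}\|\bar\xi_{fij'}^-F_{e,j}\|_2^2\le2D\sum_e\|F_e\|_2^2 .
\]
The block operator is self-adjoint and preserves the space of families of degree at most $D$. The bound on its quadratic form is therefore a bound on its norm.

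(b) By (a) and duality, $\sum_{t(e)=v}\|\ell_e^*F^0\|_2^2\le(n_v+2D+1)\|F^0\|_2^2$ for any $F^0$ of degree at most $D$. Write $F=F^0+\phi I$ with $\phi=\Tr F/n_v$. By \eqref{number}, $\sum_{t(e)=v}\|\ell_e^*(\phi I)\|_2^2\le2D\|\phi\|_2^2\le2D\|F\|_2^2/n_v$. Hence
\[
\Big(\sum_{t(e)=v}\|\ell_e^*F\|_2^2\Big)^{1/2}\le\sqrt{n_v+2D+1}\,\|F^0\|_2+\sqrt{2D/n_v}\,\|F\|_2 .
\]
Square this and use $n_v\|F^0\|_2^2=n_v\|F\|_2^2-\E|\Tr F|^2$.

(c) The $(j,j')$ entry of the left side is $\sum_{i,i'}\E\big[\overline{(B_e)_{ij}}(A_e)_{i'j'}\big]F_{ii'}$. Now apply \eqref{cov}.

After transposition, $r_e$ is the operator $\ell_e$ built from $\bar A$ in place of $B$. This proves the last assertion.
\end{proof}

\subsection{Proof of Lemma \ref{lem:identity}}\label{pf:identity}
\begin{proof}
Write $(F,F')=\Re\ip F{F'}_2$. By \eqref{split}, $y_e:=B_eX_{s(e)}=p_e+q_e$ and $x_e:=X_{t(e)}A_e=p_e'+q_e'$. From \eqref{H} and the symmetry $e\leftrightarrow\bar e$,
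\begin{align}
n\ip X{HX}_2=\sum_vn_v\|X_v\|_2^2-\sum_e\theta_e^2n_{t(e)}\|X_{s(e)}\|_2^2+\sum_e\frac{\Phi_e}{1-\theta_e^2}, \label{form}
\end{align}
where $\Phi_e=\theta_e^2(\|x_e\|_2^2+\|y_e\|_2^2)-\theta_e(1+\theta_e^2)(x_e,y_e)$.

Drop the subscript $e$, and put $\mathsf p=\|p\|_2^2+\|p'\|_2^2$ and $\mathsf q=\|q\|_2^2+\|q'\|_2^2$. Let
\[
\mathsf c=2\theta^2\big[(p,q)+(p',q')\big]-\theta(1+\theta^2)\big[(p,q')+(p',q)\big].
\]
Expanding $\Phi$ and $\Psi=\frac{1+\theta^2}2(\|a\|_2^2+\|b\|_2^2)-2\theta(a,b)$ gives
\begin{align*}
\Phi&=\theta^2(\mathsf p+\mathsf q)+\mathsf c-\theta(1+\theta^2)\big[(p,p')+(q,q')\big],\\
\Psi&=\tfrac{1+\theta^2}2(\theta^2\mathsf p+\mathsf q)+\mathsf c-2\theta^3(p,p')-2\theta(q,q').
\end{align*}
Subtracting, we obtain the exact identity
\begin{align}
\frac{\Phi-\Psi}{1-\theta^2}=\frac{\theta^2}2\mathsf p-\frac12\mathsf q-\theta\big[(p,p')-(q,q')\big]. \label{edge}
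\end{align}
We sum its three terms over $e$.

By Lemma \ref{lem:ladder}(a) and the symmetry $e\leftrightarrow\bar e$,
\[
\tfrac12\sum_e\theta_e^2\mathsf p_e=\sum_e\theta_e^2n_{t(e)}\|X_{s(e)}\|_2^2+O\big((D+1)\|X\|_2^2\big).
\]
This cancels the second sum in \eqref{form}. The term $-\frac12\sum_e\mathsf q_e$ combines with the first sum in \eqref{form} to give $\frac12\sum_v(d_v+d_v')$. Finally, Lemma \ref{lem:ladder}(c) shows that
\begin{align}
(p_e,p_e')=\big(X_{s(e)},\ell_e^*r_{\bar e}X_{t(e)}\big)=(q_{\bar e},q_{\bar e}')+\tau_e\Re\E[\bar z_{s(e)}z_{t(e)}]+O(\tau_e\|X\|_2^2). \label{cross}
\end{align}
Since $\theta_e=\theta_{\bar e}$, it follows that $\sum_e\theta_e[(p_e,p_e')-(q_e,q_e')]=\E[z^*\Gamma z]+O(\|X\|_2^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gap}}\label{pf:gap}
\begin{proof}
Let $D\le n$ and put $\Delta=(D+1)\|X\|_2^2$.

\textbf{Upper bound.} By Lemma \ref{lem:ladder}, $\sum_e\Psi_e\le C\sum_e(\mathsf q_e+\theta_e^2\mathsf p_e)\le Cn\|X\|_2^2$. Each of $d_v$, $d_v'$ and $\E|z_v|^2$ is at most $n_v\|X\|_2^2$. Also $1-\theta_e^2\ge1-\lambda^{-2}$ and $\|J\|_F\le C$. The upper bound now follows from Lemma \ref{lem:identity}.

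\textbf{Lower bounds.} We have $\Psi_e\ge\frac12(1-\theta_e)^2\|a_e\|_2^2$. By Lemma \ref{lem:ladder}(b),
\begin{align}
\min(d_v,d_v')\ge\E|z_v|^2-C\Delta. \label{defect}
\end{align}
Lemma \ref{lem:identity} therefore gives
\[
n\ip X{HX}_2\ge c\sum_e\|a_e\|_2^2+\frac12\sum_v\big(d_v-\E|z_v|^2\big)_++\E[z^*(I-\Gamma)z]-C\Delta .
\]
As $\Gamma\preceq I$, this proves the stated bound for $H$. Under $\PP_I$, passing from $H$ to $K$ adds $\E|h^\top z|^2$, and $I-R/\lambda+hh^\top\succeq cI$ because the Perron eigenvalue is simple. Under $\QQ$ we have $I-\Gamma=I$. In both cases,
\begin{align}
n\ip X{KX}_2\ge c\,\mathcal S-C\Delta,\qquad \mathcal S:=\sum_e\|a_e\|_2^2+\sum_v(d_v)_+ . \label{S}
\end{align}

It remains to bound $\mathcal S$ from below. Since $q_e=a_e+\theta_ep_e'$, the triangle inequality and Lemma \ref{lem:ladder}(a) give
\begin{align*}
\sqrt{n_v}\,\|X_v\|_2&\le\sqrt{(d_v)_+}+\Big(\sum_{s(e)=v}\|a_e\|_2^2\Big)^{1/2}+\Big(\sum_{s(e)=v}\theta_e^2\|p_e'\|_2^2\Big)^{1/2}\\
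&\le C\sqrt{\mathcal S+\Delta}+\frac{\sqrt{n_v}}\lambda\Big(\sum_uR_{vu}\|X_u\|_2^2\Big)^{1/2}.
\end{align*}
Divide by $\sqrt{n_v}$ and take the Euclidean norm in $v$ with weights $h_v$. Because $h^\top R=\lambda h^\top$, we get
\[
(1-\lambda^{-1/2})\Big(\sum_vh_v\|X_v\|_2^2\Big)^{1/2}\le C\sqrt{(\mathcal S+\Delta)/n}.
\]
Since $\lambda>1$, it follows that $\mathcal S\ge cn\|X\|_2^2-\Delta$. Insert this into \eqref{S} and choose $c_0$ small.
\end{proof}

\subsection{Proof of Lemma \ref{lem:transfer}}\label{pf:transfer}
\begin{proof}
Let $m=\lfloor c_0n/2\rfloor$. Let $\widetilde K$ be the compression of $K$ to the space of $\mathcal H$-valued polynomials of degree at most $2m$. By hypothesis, $\|M-\widetilde K\|\le M-2\gamma$. For deterministic $Y\in\mathcal H$ and $j\le m$, the polynomial $(M-K)^jY$ has degree at most $2m$. By induction it equals $(M-\widetilde K)^jY$. Summing over an orthonormal basis of $\mathcal H$ gives
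\[
\E\Tr(M-K)^{2m}=\sum_Y\|(M-K)^mY\|_2^2\le Cn^2(M-2\gamma)^{2m}.
\]
An eigenvalue outside $[\gamma,2M]$ makes the trace at least $(M-\gamma)^{2m}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:null}}\label{pf:null}
\begin{proof}
Define an operator $\mathcal T$ on $\mathcal H$-valued polynomials, and a sequence $G^{(j)}$, by
\[
(\mathcal TY)_v=\frac1{n_v}\sum_{t(e)=v}\theta_e\ell_er_eY_{s(e)},\qquad G_v^{(0)}=\frac{\sqrt n\,h_v}{n_v}I,\qquad G^{(j)}=\mathcal T^jG^{(0)}.
\]
Let $G=\sum_{j\le m}G^{(j)}$ and $Y=\sum_{j<m}G^{(j)}$, so that $G=G^{(0)}+\mathcal TY=Y+G^{(m)}$. Below, $m$ is fixed and $n\to\infty$.

\textbf{Norms.} Two applications of Lemma \ref{lem:ladder}(a) give
\[
\|G_v^{(j+1)}\|_2^2=(1+o(1))\lambda^{-2}\sum_uR_{vu}\|G_u^{(j)}\|_2^2 .
\]
Since $\|G_v^{(0)}\|_2^2\to w_v$, we obtain $\|G_v^{(j)}\|_2^2\to((R/\lambda^2)^jw)_v$. The entries of $G^{(j)}$ lie in the chaos of order $2j$, so different $G^{(j)}$ are orthogonal. Thus $\|G_v\|_2^2\to W_v^{(m)}$ and $\limsup_n\|G^{(m)}\|_2^2\le C\lambda^{-m}$.

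\textbf{The squares.} We evaluate the terms of Lemma \ref{lem:identity} at $X=G$. Lowering operators annihilate $G^{(0)}$. Lemma \ref{lem:ladder}(a) therefore gives, for $t(f)=v$,
\begin{align}
\ell_f^*G_v=\theta_fr_fY_{s(f)}+\mathsf{Err}_f,\qquad \sum_{t(f)=v}\|\mathsf{Err}_f\|_2^2\le\frac{(4m+1)^2}{n_v^2}\sum_{t(f)=v}\theta_f^2\|r_fY_{s(f)}\|_2^2=o(1). \label{lowerG}
\end{align}
Taking $f=\bar e$ shows that $a_e=-\theta_er_{\bar e}G_{t(e)}^{(m)}+\mathsf{Err}_{\bar e}$. Hence $\sum_e\|a_e\|_2^2\le Cn\lambda^{-m}+o(n)$. Since $\ell_e$ and $r_e$ commute, the same argument applies to $b_e$. Therefore $\sum_e\Psi_e\le Cn\lambda^{-m}+o(n)$.

\textbf{The remaining terms.} By \eqref{lowerG} and Lemma \ref{lem:ladder}(a), $\sum_{t(f)=v}\|\ell_f^*G_v\|_2^2=n_v\|(\mathcal TY)_v\|_2^2+o(n)$. Consequently
\[
d_v=n_v\|G_v^{(0)}\|_2^2+o(n)=nh_v^2+o(n),
\]
and likewise for $d_v'$. We have $\E z_v=\sqrt n\,h_v$, while \eqref{defect} gives $\E|z_v|^2\le nh_v^2+o(n)$. Thus $z_v/\sqrt n\to h_v$ in $L^2$, and $\E[z^*\Gamma z]=n+o(n)$. This cancels $\frac12\sum_v(d_v+d_v')$ up to $o(n)$. Lemma \ref{lem:identity} now gives
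\[
\ip G{HG}_2\le C\lambda^{-m}+o(1).
\]

\textbf{Conclusion.} Let $\widetilde H$ be the compression of $H$ to degree at most $2m+2$, so that $HG=\widetilde HG$. By Lemma \ref{lem:gap}, there is $\eps_n\to0$ such that $0\preceq\widetilde H+\eps_n\preceq M+1$. Therefore
\[
\|(H+\eps_n)G\|_2^2\le(M+1)\ip G{(H+\eps_n)G}_2\le C\lambda^{-m}+o(1).\qedhere
\]
\end{proof}

\section{Proofs of Lower Bounds}\label{app:lower}
Let $\lambda<1$. Then $\rho_e^2\le\lambda<1$ for all $e$, and the density $f_U=d\PP_U/d\QQ$ exists. Integrals over $\mathcal G$ are with respect to Haar probability measure.

\begin{lemma}\label{lem:molien}
For every $v$,
\[
\iint\E_\QQ[f_Uf_V]\,dU\,dV\le\mathcal Z,\qquad \iint\E_\QQ[f_Uf_V]\,|\Tr(U_v^*V_v)|^2\,dU\,dV\le\frac{\mathcal Z}{1-\lambda}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Reduction to invariants.} The real space $\mathcal X$ is an orthogonal sum of $\mathcal G$-invariant blocks, one for each set $\{e,\bar e\}$. Let $\mathcal P_d$ be the space of complex polynomials on $\mathcal X$ that are homogeneous of multidegree $d$ in these blocks. Let $\chi_d$ be its character, and let $\rho^d$ be the corresponding product of powers of the correlations.

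Let $(\varphi_{d,i})_i$ be the real orthonormal Hermite polynomials of multidegree $d$. Taking leading terms identifies their span with $\mathcal P_d$ as a representation of $\mathcal G$. Mehler's formula reads $f_U(A,B)=\sum_{d,i}\rho^d\varphi_{d,i}(U\cdot A)\varphi_{d,i}(B)$. Hence
\[
\E_\QQ[f_Uf_V]=\sum_d\rho^{2d}\chi_d(U^{-1}V).
\]
The series converges uniformly, since $\sum_d\rho^{2d}\dim\mathcal P_d<\infty$. The average of a character is the dimension of the invariant subspace, and $|\Tr U_v|^2$ is the character of conjugation on $\mathbb C^{n_v\times n_v}$. The two integrals therefore equal
\begin{align}
\sum_d\rho^{2d}\dim\mathcal P_d^{\mathcal G}\qquad\text{and}\qquad\sum_d\rho^{2d}\dim\big(\mathcal P_d\otimes\mathbb C^{n_v\times n_v}\big)^{\mathcal G}. \label{series}
\end{align}

\textbf{Step 2: Spanning sets.} We use the first fundamental theorem of invariant theory \citep{weyl}. The invariant tensors of ${\sf O}(m)$ are spanned by complete pairings of indices. Those of ${\sf U}(m)$ are spanned by complete pairings of vector indices with covector indices.

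Every polynomial on $\mathcal X$ is a polynomial in the entries of the $A_e$, since conjugated entries of $A_e$ are entries of $A_{\bar e}$. By averaging, the coefficient tensor of an invariant polynomial may be taken invariant. Apply the theorem to each factor of $\mathcal G$. A complete pairing splits into cycles. Each cycle is a trace $\Tr(A_{e_j}\cdots A_{e_1})$ along a closed walk, meaning that $t(e_i)=s(e_{i+1})$ cyclically. Over $\mathbb R$ we use $A_e^\top=A_{\bar e}$ to orient the cycle.

Thus $\mathcal P_d^{\mathcal G}$ is spanned by products of such traces. In the second space in \eqref{series}, the two additional indices are joined by a path. That space is therefore spanned by products of traces times one matrix $A_{e_j}\cdots A_{e_1}$ along a possibly empty closed walk from $v$. These descriptions are classical \citep{procesi,lebruyn}.

\textbf{Step 3: Counting.} Give a closed walk $\pi=(e_1,\dots,e_j)$ the weight $x_\pi=\prod_i\rho_{e_i}^2$. Nonempty walks satisfy $x_\pi\le\lambda$ and
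\[
\sum_\pi x_\pi=\sum_{j\ge1}\Tr R^j\le\frac{k\lambda}{1-\lambda}.
\]
The first series in \eqref{series} is at most
\[
\prod_\pi(1-x_\pi)^{-1}\le\exp\Big(\frac{\sum_\pi x_\pi}{1-\lambda}\Big)\le\mathcal Z .
\]
The second is at most $\mathcal Z\sum_{j\ge0}(R^j)_{vv}\le\mathcal Z/(1-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $\|X\|_F=1$. Let $\mathcal M=\int f_U\operatorname{vec}(U_v)\operatorname{vec}(U_v)^*\,dU$. Then
\[
n_v\,\E_\PP\Ov(X,U_v)=\E_\QQ\big[\operatorname{vec}(X)^*\mathcal M\operatorname{vec}(X)\big]\le\big(\E_\QQ\|\mathcal M\|_F^2\big)^{1/2}.
\]
The last expectation is the second integral in Lemma \ref{lem:molien}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test} for $\lambda<1$]
The first integral in Lemma \ref{lem:molien} equals $1+\chi^2(\PP\|\QQ)$. By the Bretagnolle--Huber inequality \citep{tsybakov}, the errors of any test sum to at least $\frac12e^{-{\sf KL}(\PP\|\QQ)}$. Now use ${\sf KL}\le\log(1+\chi^2)$.
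\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}
In this section $k=1$, $n_1=n$, $J=I/\sqrt n$, and all constants are absolute.

\begin{proof}[Upper bound]
We may take $U=I$. Define the self-adjoint operator $H_0$ by
\[
\ip X{H_0X}=\frac1{nL}\sum_l\|B_lX-XA_l\|_F^2 .
\]
Let $X$ have degree at most $D\le n$, and use the notation of Appendix \ref{app:upper}. Lemma \ref{lem:ladder}, equation \eqref{cross} and the inequality $2(L-1)\ge L$ give
\[
\sum_l\big(\|p_l-p_l'\|_2^2-\|q_l-q_l'\|_2^2\big)\ge Ln\|X\|_2^2-2L\,\E|z|^2-CL(D+1)\|X\|_2^2 .
\]
The left side equals $\sum_l\big(B_lX-XA_l,\ p_l-p_l'-q_l+q_l'\big)$. By the Cauchy--Schwarz inequality it is at most $CLn\|X\|_2\ip X{H_0X}_2^{1/2}$. For $D\le c_0n$ it follows that $\ip X{(H_0+P_J)X}_2\ge2\gamma_0\|X\|_2^2$, with an absolute $\gamma_0>0$. Lemma \ref{lem:ladder} also bounds this form above by $C\|X\|_2^2$. By Lemma \ref{lem:transfer}, $\mu_2(H_0)\ge\gamma_0$ with probability tending to one.

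Put $N_l=B_l-A_l$. Then $H_0J=n^{-3/2}L^{-1}\sum_l(B_lN_l-N_lA_l)$. The summands are independent, with mean $2(1-\rho)(n+\iota)I$ and expected squared Frobenius norm at most $C(1-\rho)n^3$. With $\zeta=2(1-\rho)(1+\iota/n)$, we obtain
\[
\|(H_0-\zeta)J\|_2^2\le C(1-\rho)/L .
\]
Suppose $1-\rho\le\gamma_0/8$, so that $\zeta\le\gamma_0/2$. On the event $\mu_2(H_0)\ge\gamma_0$, the bottom eigenvector $\widehat X_0$ of $H_0$ satisfies
\[
1-\Ov(\widehat X_0,I)\le4\gamma_0^{-2}\|(H_0-\zeta)J\|_F^2 .
\]
Its risk is thus at most $C(1-\rho)/L+o(1)$. If instead $1-\rho>\gamma_0/8$, Theorem \ref{thm:upper} gives the limiting risk $1/(L\rho^2)\le C(1-\rho^2)/(L\rho^2)$.
\end{proof}

\begin{proof}[Lower bound]
Consider real skew-symmetric matrices with off-diagonal entries $\pm n^{-1/2}$. At least half of them have spectral norm at most an absolute constant $C_2$. A Hamming ball of relative radius $1/4$ contains a fraction at most $e^{-cn^2}$ of all sign patterns. Greedy selection therefore gives $S_1,\dots,S_m$ with
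\[
\log m\ge cn^2,\qquad \|S_i\|\le C_2,\qquad n/2\le\|S_i-S_j\|_F^2\le4n\quad(i\ne j).
\]
Let $U^{(i)}=\exp(\eps S_i)$, which is orthogonal and hence also unitary. The exponential series gives
\[
\|U^{(i)}-U^{(j)}-\eps(S_i-S_j)\|_F\le(e^{C_2\eps}-1)\,\eps\|S_i-S_j\|_F .
\]
For $\eps$ below an absolute constant, $\|U^{(i)}-U^{(j)}\|_F^2$ is thus of order $\eps^2n$. These matrices are real, so $1-\Ov(U^{(i)},U^{(j)})\ge c\eps^2$. Conditioning on $A$, we also have
\[
{\sf KL}(\PP_{U^{(i)}}\|\PP_I)=\frac{\beta L\rho^2}{4(1-\rho^2)}\E\|U^{(i)}A_1U^{(i)*}-A_1\|_F^2\le\frac{CL\rho^2}{1-\rho^2}\,\eps^2n^2 .
\]
Take $\eps^2=c_1(1-\rho^2)/(L\rho^2)\le c_1$, with $c_1$ small enough that this divergence is at most $\frac14\log m$. The quantity $\sqrt{1-\Ov}$ is the sine of the angle between two lines, which is a metric. Fano's inequality \citep{tsybakov} now gives $\mathcal R_n\ge c\eps^2$ for large $n$.
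\end{proof}

\end{document}
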